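\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\torus}[1]{\R^{#1}/\R\ones}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bis}{bis}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}
\renewcommand{\epsilon}{\varepsilon}

\title{The topological types of polyhedral and tropical bisectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Criado, Joswig and Santos proved that, for a polyhedral norm on $\R^d$, the bisector of three points in weak general position is homeomorphic to an open subset of $\R^{d-2}$.
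We extend this to any number of points and prove the converse.
The bisectors of $k\geq3$ generic points are exactly the interiors of the compact PL manifolds whose product with a $(k-3)$-cube embeds in $\R^{d-2}$ in codimension zero.
The generic tropical bisectors are exactly the interiors of the compact stably parallelizable PL manifolds.
In the tropical case higher homology starts with four points: the bisector of three points in weak general position consists of at most $\lfloor (d+1)/2\rfloor$ copies of $\R^{d-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Metric questions have become a regular part of tropical geometry, with applications reaching as far as the robustness of neural networks \cite{GLSSY}.
They usually refer to the \emph{tropical distance}
\[
  \dist(a,b) \ = \ \max_j\,(b_j-a_j)-\min_l\,(b_l-a_l)
\]
on $\torus{d+1}\cong\R^d$.
Its unit ball is a polytope, so this is an instance of a polyhedral norm.
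For any such norm, the \emph{bisector} $\bis(S)$ of a finite set $S$ of \emph{sites} consists of the points that have the same distance from all sites.
Euclidean bisectors are affine subspaces.
We ask which spaces take their place for polyhedral norms, and for the tropical norm in particular.

The closest earlier work is by Criado, Joswig and Santos \cite{CJS}, who built on results in dimension three \cite{IKLM,IKLMS}.
Assume that the sites are in \emph{weak general position}, that is, no difference of two sites is parallel to a facet of the unit ball.
Then the bisector of two sites is homeomorphic to $\R^{d-1}$, and the bisector of three sites is homeomorphic to an open subset of $\R^{d-2}$ \cite[Theorems~2 and~3]{CJS}.
This leaves open which subsets occur, and what happens for more sites.
The same paper exhibits disconnected tropical bisectors and raises the question whether higher Betti numbers can be non-zero.

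We determine the possible homeomorphism types for every dimension $d\geq3$ and every number $k\geq3$ of sites.
In weak general position they are the bounded sets cut out of $\R^{d-2}$ by one strict piecewise linear inequality and $k-3$ piecewise linear equations; see Theorem~\ref{thm:weak}.
For generic sites they are the interiors of the compact PL manifolds $N$ of dimension $d+1-k$ such that $N\times[0,1]^{k-3}$ embeds in $\R^{d-2}$; see Theorem~\ref{thm:generic}.
Centrally symmetric unit balls suffice for all realizations.
The case $k=3$ is the theorem of \cite{CJS} together with its converse.

In these results the norm is adapted to the space.
If $d$ and $k$ may grow, the tropical norm alone produces all generic types.
By Theorem~\ref{thm:tropical}, the generic tropical bisectors are precisely the interiors of the compact stably parallelizable PL manifolds.
This answers the question on Betti numbers.
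Few sites are enough for complicated topology: nine sites give every finitely presented fundamental group (Theorem~\ref{thm:few}), and four sites give spheres of all dimensions (Example~\ref{exm:sphere}).
For three tropical sites, in contrast, the conclusion of \cite{CJS} can be sharpened.
Their bisector is a disjoint union of at most $\lfloor(d+1)/2\rfloor$ copies of $\R^{d-2}$, and this bound is attained; see Theorem~\ref{thm:three}.

That four sites in $\R^3$ can have arbitrarily many circumcenters, for suitable smooth norms, was shown in \cite{IKLM}.
Bl\"omer and Kohn \cite{BK} proved that bisectors of three sites are manifolds for smooth and strictly convex norms.
Durand, Liang and Zhang \cite{DLZ} found equidistant loci of excess dimension for nearly Euclidean norms.
Jal and Jochemko \cite{JJ} studied the combinatorics of polyhedral bisectors of two sites.
Com\u{a}neci and Joswig \cite{CJ} showed that bisectors for the asymmetric tropical distance are empty or contractible, and they related that distance to Scarf complexes, which we use as well.

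Section~\ref{sec:colored} describes a bisector as a union of faces of a polyhedron and collects the tools from PL topology.
Arbitrary polyhedral norms are treated in Section~\ref{sec:polyhedral}, and the tropical norm in Section~\ref{sec:tropical}.
Section~\ref{sec:three} deals with three and four tropical sites.

\section{Bisectors and colored polyhedra}
\label{sec:colored}

\subsection{Owners and colorful points}

Let $K=\{x\in\R^d\mid \lambda(x)\leq1 \text{ for } \lambda\in\Lambda\}$ be a polytope, where $\Lambda$ consists of one linear form for each facet.
We set $\norm{x}=\max_{\lambda\in\Lambda}\lambda(x)$ and $\dist(a,x)=\norm{x-a}$.
As in \cite{CJS}, we do not require $K=-K$.
For the tropical norm the forms are $\lambda_{jl}(x)=x_j-x_l$ with $j\neq l$, and we refer to $\lambda_{jl}$ as the \emph{arc} $(j,l)$.

Let $S$ be a set of $k\geq2$ sites.
A site $a$ \emph{owns} the form $\lambda$ if $\lambda(a)\leq\lambda(b)$ for all $b\in S$.
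We write $\Lambda_a$ for the set of forms owned by $a$.
In weak general position each form has exactly one owner, and the facets owned by $a$ make up the closure of the \emph{sector} of $a$ in \cite[Lemma~1]{CJS}.

Suppose that the inequalities defining a polyhedron have been given colors.
A point of the polyhedron is \emph{colorful} if an inequality of each color is tight at it.
We apply this to
\[
  Q \ = \ \{(x,r)\mid \lambda(x-a)\leq r \text{ for } a\in S,\ \lambda\in\Lambda_a\} \enspace,
\]
where the color of an inequality is the site $a$.

\begin{lemma}\label{lem:colorful}
We have $\norm{x-a}=r$ for all $a\in S$ if and only if $(x,r)$ is a colorful point of $Q$.
This remains true if $\Lambda$ contains redundant forms.
\end{lemma}

\begin{proof}
If $a$ owns $\lambda$ then $\lambda(x-b)\leq\lambda(x-a)$ for every site $b$, with equality only if $b$ owns $\lambda$, too.
So $(x,r)\in Q$ says that $\norm{x-b}\leq r$ for all $b$, and in that case $\lambda(x-b)=r$ forces $\lambda\in\Lambda_b$.
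\end{proof}

Thus the colorful points of $Q$ form a copy of $\bis(S)$.
The substitution $y=x/r$, $t=1/r$ leads to
\[
  P \ = \ \{(y,t)\mid t\geq0,\ \lambda(y-ta)\leq1 \text{ for } a\in S,\ \lambda\in\Lambda_a\} \enspace,
\]
where the inequality $t\geq 0$ has no color.
This is a polytope, since $y-ta\in K$ for all $a\in S$.
It parameterizes the homothetic copies of $-S$ in $K$, a point of view that is also used in \cite{IKLM}.
Let $Y$ be the set of colorful points of $P$.
Then
\[
  \bis(S) \ \cong \ Y_+(S) \ := \ Y\cap\{t>0\} \ = \ \{(y,t)\mid t>0,\ \norm{y-ta}=1 \text{ for } a\in S\} \enspace.
\]

\subsection{Generic sites}

For $x\in\bis(S)$ and $a\in S$, a form $\lambda$ is \emph{active} if $\lambda(x-a)=\norm{x-a}$.
Let $W_a(x)$ be the span of the linear forms $\lambda-r$ on $\R^{d+1}$, where $\lambda$ is active for $a$.

\begin{definition}
The set $S$ is \emph{generic} if it is in weak general position and the sum $\sum_{a\in S}W_a(x)$ is direct for every $x\in\bis(S)$.
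\end{definition}

\begin{lemma}\label{lem:dense}
The non-generic $k$-tuples lie in finitely many hyperplanes of $(\R^d)^k$.
\end{lemma}

\begin{proof}
This is clear for weak general position.
At a colorful point $(x,r)$, each element $\omega_a-c_ar$ of $W_a(x)$ satisfies
\begin{equation}\label{eq:omega}
  \omega_a(x-a) \ = \ c_ar \enspace.
\end{equation}
If such elements add up to zero then $\sum_a\omega_a(a)=0$.
If they are not all zero then, by \eqref{eq:omega}, the $\omega_a$ are not all zero.
There are finitely many possible tuples of subspaces $(W_a)$, and it suffices to pick one relation for each dependent tuple.
\end{proof}

By \eqref{eq:omega}, if $\sum_a\omega_a=0$ then $\sum_ac_a=0$ is equivalent to $\sum_a\omega_a(a)=0$.
So the directness condition may equally be stated for the tight forms $\lambda(y-ta)$ of $P$.

We call a bisector \emph{stable} if its homeomorphism type does not change under small perturbations of the sites.
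A stable bisector is homeomorphic to a generic one by Lemma~\ref{lem:dense}.
Its sites may also be put in general position in the sense of \cite{CJS}, since that condition is open and dense \cite[Corollary~4]{CJS}.

\begin{lemma}\label{lem:stable}
Consider a system of linear inequalities, some of them colored, which defines a polytope.
Suppose that the inequalities tight at any colorful point are linearly independent.
Then small perturbations of the coefficients do not change which sets of inequalities occur as the tight sets of colorful points.
\end{lemma}

\begin{proof}
By independence, if $I$ is the tight set of a colorful point, then so is each subset of $I$ that contains all colors.
By compactness, each tight set of a colorful point of the perturbed system is such a subset.
Conversely, let $I$ be the tight set of a colorful point $p$.
The perturbed equations indexed by $I$ have a solution near $p$, and there the other inequalities are strict.
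\end{proof}

The tight sets determine the face poset of the complex of colorful points, and hence its homeomorphism type.

\subsection{PL submersions}

We refer to \cite{RS} for PL topology.
Our PL functions have finitely many pieces.
A map between PL manifolds without boundary is a \emph{PL submersion} if it is a projection in suitable local PL coordinates.
Every compact subset of a fiber of such a map lies in a PL product chart, and so a proper PL submersion is a locally trivial bundle \cite[Essay~II, \S1]{KS}.

\begin{lemma}\label{lem:submersion}
Let each of $g_1,\dots,g_k$ be a maximum of finitely many affine functions on $\R^n$.
Fix $p\in\R^n$, and let $C_i$ be the convex hull of the linear parts of the functions attaining $g_i(p)$.
Suppose that $0\notin C_i$ for all $i$, and that the spans of the $C_i$ form a direct sum.
Then $(g_1,\dots,g_k)$ is a PL submersion near $p$.
So is $(g_1,\dots,g_k,\psi)$ for a linear form $\psi$, unless
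\begin{equation}\label{eq:critical}
  \psi \ = \ \mu_1\gamma_1+\dots+\mu_k\gamma_k \qquad\text{with } \mu_i\in\R,\ \gamma_i\in C_i \enspace.
\end{equation}
\end{lemma}

\begin{proof}
Write $\R^n=V_0\oplus\dots\oplus V_k$ so that $C_i$ spans the forms vanishing on all $V_j$ with $j\neq i$.
Near $p$, the function $g_i$ depends only on the component in $V_i$.
It increases strictly along each vector $w_i$ in the non-empty cone $\Gamma_i=\{w\in V_i\mid\gamma(w)>0 \text{ for }\gamma\in C_i\}$.
So $g_i$ can replace the coordinate along $w_i$, and this proves the first claim.

If $\psi(w_0)\neq0$ for some $w_0\in V_0$, then $\psi$ can afterwards replace the coordinate along $w_0$.
Otherwise, if \eqref{eq:critical} fails, the restriction of $\psi$ to some $V_i$ is not in $\R C_i$.
By the Farkas lemma it takes both signs on $\Gamma_i$.
Choose $w_i\in\Gamma_i$ with $\psi(w_i)=0$ and $w_0\in V_i$ with $\psi(w_0)\neq0$.
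Now replace first the coordinates along $w_j$ by $g_j$ for $j\neq0,i$, then the one along $w_0$ by $\psi$, and last the one along $w_i$ by $g_i$.
\end{proof}

We call $p$ \emph{critical} for $\psi$ if \eqref{eq:critical} holds.
For generic sites the lemma applies along the bisector, both to the functions $\norm{x-a}-r$ and to the functions $\norm{y-ta}$.
Hence a non-empty generic bisector is a PL manifold of dimension $d+1-k$.
A linear form is constant on the smallest face of $Q$ or $P$ containing one of its critical points.
So its critical values are attained at vertices.

\section{Classification of bisectors in polyhedral norms}
\label{sec:polyhedral}

Fix $d\geq3$ and $k\geq3$, and let $M$ be a non-empty topological space.
This section proves the following two classifications.

\begin{theorem}\label{thm:weak}
The space $M$ is homeomorphic to the bisector of $k$ sites in weak general position with respect to some polytope $K\subset\R^d$ if and only if it is homeomorphic to
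\[
  \{z\in\R^{d-2}\mid f_0(z)>0,\ f_1(z)=\dots=f_{k-3}(z)=0\}
\]
for PL functions $f_0,\dots,f_{k-3}$ such that $\{f_0>0\}$ is bounded.
In that case we can choose $K=-K$.
\end{theorem}

\begin{theorem}\label{thm:generic}
The space $M$ is homeomorphic to the bisector of $k$ generic sites with respect to some polytope $K\subset\R^d$ if and only if it is homeomorphic to the interior of a compact PL manifold $N$ of dimension $d+1-k$ such that $N\times[0,1]^{k-3}$ has a PL embedding in $\R^{d-2}$.
In that case we can choose $K=-K$ and a stable bisector.
\end{theorem}

\begin{example}
Every compact polyhedron in $\R^{d-2}$ is homeomorphic to a bisector of four sites in weak general position in $\R^d$.
The bisectors of four generic sites in $\R^5$ are exactly the interiors of the compact orientable surfaces.
\end{example}

\subsection{The restrictions}

We need a piecewise linear version of \cite[Theorem~3]{CJS} that depends continuously on the sites.
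The projection is the one from \cite{IKLMS,CJS}, but a determinant replaces the planar geometry.

\begin{lemma}\label{lem:graph}
Let $S=\{a_1,a_2,a_3\}$ be in weak general position, and suppose that each site owns a form.
There is a PL function $\tau$ on $\R^{d-2}$ such that a linear map $(y,t)\mapsto z$ takes $Y$ homeomorphically onto $\{\tau\geq0\}$, with $t=\tau(z)$.
Under small perturbations of $S$ the value $\tau(z)$ is continuous in $(z,S)$, and the sets $\{\tau\geq0\}$ are uniformly bounded.
\end{lemma}

\begin{proof}
The sites are not collinear, as the middle one would own no form.
Fix a linear complement $E\cong\R^{d-2}$ to the direction of their plane.
We use the linear coordinates $(z,\theta)\in E\times\R^3$ given by $y=z+\sum_j\theta_ja_j$ and $t=\sum_j\theta_j$.
Set
\[
  \phi_i(z,\theta) \ = \ \max_{\lambda\in\Lambda_{a_i}}\lambda\Bigl(z+\sum_j\theta_j(a_j-a_i)\Bigr) \qquad\text{for } i=1,2,3 \enspace,
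\]
so that $Y=\{t\geq0,\ \phi=\ones\}$.
For any $z,\theta,\theta'$ we have $\phi(z,\theta)-\phi(z,\theta')=A(\theta-\theta')$, where $A_{ij}=\lambda_i(a_j-a_i)$ for some $\lambda_i\in\conv\Lambda_{a_i}$.
The diagonal of $A$ is zero and its other entries are positive.
Therefore
\[
  \det A \ = \ A_{12}A_{23}A_{31}+A_{13}A_{32}A_{21} \ > \ 0 \enspace.
\]
These matrices form a compact set, so $|\phi(z,\theta)-\phi(z,\theta')|\geq\kappa|\theta-\theta'|$ for some $\kappa>0$, which can be kept for nearby sites.
Hence $\phi(z,\cdot)$ is injective and proper.
By invariance of domain it is a homeomorphism of $\R^3$.

Let $\theta(z)$ be the solution of $\phi(z,\theta)=\ones$.
The same estimate shows that it is continuous in $(z,S)$, and it is PL because its graph is a finite union of polyhedra.
Put $\tau=\theta_1+\theta_2+\theta_3$.
Finally, $\{\tau\geq0\}$ lies in the projection of $P$, which stays bounded.
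\end{proof}

\begin{proof}[Proof of necessity in Theorems~\ref{thm:weak} and~\ref{thm:generic}]
Let $S=\{a_1,\dots,a_k\}$ be in weak general position.
As $\emptyset\neq Y_+(S)\subseteq Y_+(a_1,a_2,a_3)$, Lemma~\ref{lem:graph} applies to the first three sites.
For Theorem~\ref{thm:weak} take $f_0=\tau$ and $f_j(z)=\norm{y(z)-\tau(z)a_{j+3}}-1$, where $y(z)=z+\sum_i\theta_i(z)a_i$.

Now let $S$ be generic.
Choose $\epsilon>0$ below all positive values of $t$ at the vertices of $P$.
By Lemma~\ref{lem:submersion} the function $t$ on $Y_+(S)$ is a proper PL submersion over an open interval containing $(0,\epsilon]$.
So $N=Y\cap\{t\geq\epsilon\}$ is a compact PL manifold, and $Y_+(S)$ is $N$ with the collar $\partial N\times(0,\epsilon]$ attached.
Thus $\bis(S)\cong\interior N$.

The map $\Phi=(\norm{y-ta_i})_{i\in[k]}$ is a PL submersion near its fiber $Y_+(S)$ over $\ones$.
Take a product chart around $N$, and restrict it to a small cube in the subspace $\Phi_1=\Phi_2=\Phi_3=1$.
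This embeds $N\times[0,1]^{k-3}$ in $Y_+(a_1,a_2,a_3)$, which a linear map embeds in $\R^{d-2}$.
\end{proof}

\subsection{Labeled triangulations}

Both the polyhedral and the tropical construction start from the following combinatorial form of the classical description of a framed manifold as a regular fiber.
A triangulation of a simplex is \emph{stellar} if it is obtained by a sequence of stellar subdivisions.

Finitely many PL functions on a simplex become affine on the faces of a suitable stellar triangulation.
Indeed, take an arrangement of hyperplanes on whose cells they are affine.
For one hyperplane after the other, subdivide each edge that crosses it at the crossing point.
Each such step reduces the number of crossing edges.

Let $T$ be a triangulation whose vertices carry labels in $\{0,\dots,c,\infty\}$.
We write $\cC$ for the poset of faces containing all the labels $0,\dots,c$, and $\cC_\infty$ for those faces in $\cC$ which also contain the label $\infty$.
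Vertical bars denote order complexes.

\begin{lemma}\label{lem:labels}
Let $N$ be a compact PL manifold such that $X=N\times[0,1]^c$ is PL embedded in the interior of a simplex $\Delta$ of dimension $\dim N+c\geq1$.
There is a labeled stellar triangulation $T$ of $\Delta$, with all boundary vertices labeled $\infty$, such that $(|\cC|,|\cC_\infty|)\cong(N,\partial N)$.
\end{lemma}

\begin{proof}
Choose a collar $\partial N\times[0,1]$ in $N$ with $\partial N=\partial N\times\{1\}$.
Let $h$ be the collar coordinate, extended by zero to $N$ and pulled back to $X$.
Let $f=(f_1,\dots,f_c)$ be the projection of $X$ to the cube.
Extend all these to non-negative PL functions on $\Delta$, with $h>0$ outside $X$.
Let $T$ be a stellar triangulation on whose faces they are affine.
The \emph{level} of a vertex $v$ is the largest $i$ with $f_i(v)>0$, or $0$ if there is none.
We label $v$ by its level if $h(v)=0$, and by $\infty$ otherwise.

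Put $e=(\epsilon,\epsilon^2,\dots,\epsilon^c)$ for a small $\epsilon>0$, and consider $F=f^{-1}(e)$.
Suppose that a face $\sigma$ has vertices $v_0,\dots,v_c$ of levels $0,\dots,c$.
The triangular system $\sum_{i\geq1}w_if(v_i)=e$ has a solution with each $w_i$ positive and of order $\epsilon^i$.
Since $f(v_0)=0$, the point $e$ is interior to $f(\sigma)$, and $F$ meets the relative interior of $\sigma$.
Conversely, at a point of $\sigma\cap F$ the barycentric coordinates of the vertices of level $j\geq1$ are $O(\epsilon^j)$.
So $f_i=\epsilon^i$ requires a vertex of level $i$, and the coordinates can add up to one only if there is a vertex of level $0$.
Hence the cells $\sigma\cap F$ of $F$ correspond bijectively to the faces containing all levels.
Such a cell meets $\{h=0\}$ if and only if $\sigma\in\cC$.
It is then contained in $\{h=0\}$ if and only if $\sigma\notin\cC_\infty$.

Let $\delta>0$ be small.
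Form a derived subdivision of $F$, placing the new vertices of the cells in $\cC_\infty$ at height $h=\delta$.
Then $F\cap\{h\leq\delta\}$ is the subcomplex $|\cC|$, and $F\cap\{h=\delta\}$ is $|\cC_\infty|$.
The compact set $F\cap\{h=0\}$ lies in the open set $\interior N\times(0,1)^c$.
Hence $F\cap\{h\leq\delta\}$ lies in $X$, and it equals $(N\cap\{h\leq\delta\})\times\{e\}$.
This is a copy of $N$ whose boundary is given by $h=\delta$.
\end{proof}

\subsection{Sites on a parabola}

Let $-1=s_1<s_2<\dots<s_k=1$ be non-zero numbers.
For $i\in[k]$ let $g_i$ be the maximum of a finite set $\mathcal{L}_i$ of affine functions on $\R^{d-2}$.
We write $\bar\ell$ for the linear part of $\ell$.
Assume that the linear parts from $\mathcal{L}_1$ affinely span the dual space, and that
\begin{equation}\label{eq:bounded}
  \bigl\{z \bigm| g_2(z)\geq\tfrac{1-s_2}{2}\,g_1(z)+\tfrac{1+s_2}{2}\,g_k(z)\bigr\} \quad\text{is bounded} \enspace.
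\end{equation}
For a large number $H$ define a centrally symmetric polytope and $k$ sites by
\begin{align*}
  K \ &= \ \bigl\{(u_1,u_2,z)\bigm| |s_iu_1+u_2+\bar\ell(z)|\leq H-\ell(0) \text{ for } i\in[k],\ \ell\in\mathcal{L}_i\bigr\} \enspace,\\
  a_j \ &= \ (-2s_j,\,s_j^2,\,0) \enspace.
\end{align*}
The form $s_iu_1+u_2+\bar\ell(z)$ takes the value $(s_j-s_i)^2-s_i^2$ at $a_j$.
So its only owner is $a_i$.
The only owner of its negative is $a_1$ if $s_i>0$, and $a_k$ if $s_i<0$.
In terms of the polynomial $q(s)=H-u_2-su_1-s^2t$, the polytope $P$ is given by
\begin{equation}\label{eq:system}
  t\geq0 \,,\qquad q(s_i)\geq\ell(z) \,,\qquad -s_iu_1-u_2+(1+2|s_i|)t+\ell(-z)\leq H
\end{equation}
for $i\in[k]$ and $\ell\in\mathcal{L}_i$.
The inequalities of the second kind have color $i$, and those of the third kind have color $1$ or $k$.

We also use the system \eqref{eq:system} in the \emph{limit case} $s_2=\dots=s_{k-1}=0$, with the colors it has for small positive values.
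It still defines a polytope, since the sum of corresponding inequalities of the second and third kind bounds $t$.

\begin{lemma}\label{lem:parabola}
For large $H$, the colorful points of \eqref{eq:system} are given by $t\geq0$ and $q(s_i)=g_i(z)$ for all $i\in[k]$.
This includes the limit case.
\end{lemma}

\begin{proof}
Both sets are contained in the set given by $t\geq0$, $q(-1)\geq g_1(z)$, $q(1)\geq g_k(z)$ and $q(s_2)=g_2(z)$.
We have
\[
  q(s_2) \ = \ \tfrac{1-s_2}{2}\,q(-1)+\tfrac{1+s_2}{2}\,q(1)+(1-s_2^2)\,t \enspace.
\]
So on that set $z$ is bounded by \eqref{eq:bounded}, and then $t$ and $q(\pm1)$ are bounded, all independently of $H$.
Thus $u_1=O(1)$ and $u_2=H+O(1)$.
For large $H$ the inequalities of the third kind hold strictly there.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:weak}]
Replacing $f_0$ by $\min(f_0,R-\norm{z}_\infty)$ for large $R$, we may assume that $\{f_0\geq0\}$ is bounded.
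Choose the $s_i$ without three-term arithmetic progressions, so that the sites are in weak general position.
Set $g_1=g_k=G$ and
\[
  g_2=G+(1-s_2^2)f_0 \,,\qquad g_i=G+(1-s_i^2)f_0+f_{i-2} \quad\text{for } 3\leq i\leq k-1 \enspace.
\]
Here $G$ is $\norm{z}_\infty$ plus a large multiple of the sum of the distances to all hyperplanes along which some $f_j$ bends.
This makes each $g_i$ convex, and our assumptions hold.
The equations $q(\pm1)=G(z)$ say that $q(s)=G(z)+(1-s^2)t$.
The other equations in Lemma~\ref{lem:parabola} then become $t=f_0(z)$ and $f_1(z)=\dots=f_{k-3}(z)=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:generic}]
Take $T$ from Lemma~\ref{lem:labels}, with $c=k-3$ and $\Delta\subset\R^{d-2}$.
Stellar subdivisions preserve regularity.
So there are functions $\ell_v(z)=\langle v,z\rangle+\beta_v$, one for each vertex, such that the regions of linearity of $\max_v\ell_v$ form a polyhedral complex dual to $T$.
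This is an open condition on the $\beta_v$.
The cells dual to interior faces, in particular to those in $\cC$, are bounded.
Let $h_\gamma$ be the maximum of the $\ell_v$ with label $\gamma$.
Then
\begin{equation}\label{eq:dual}
  \{h_0=\dots=h_c>h_\infty\} \ \cong \ |\cC|\setminus|\cC_\infty| \ \cong \ \interior N \enspace.
\end{equation}

Consider the limit case with $(g_1,\dots,g_k)=(2h_\infty,h_0,\dots,h_c,0)$.
Condition \eqref{eq:bounded} holds because the vertices labeled $0$ are interior to $\Delta$, whose corners are labeled $\infty$.
By Lemma~\ref{lem:parabola} the colorful points are given by $h_0(z)=\dots=h_c(z)$ and $t=h_0(z)-h_\infty(z)\geq0$, with $u_1$ and $u_2$ determined by $z$.
Those with $t>0$ form a copy of \eqref{eq:dual}.

Suppose that the inequalities tight at a colorful point are linearly dependent.
None of them is of the third kind.
The coefficients of $u_2$ show that $H$ cancels from the resulting relation among the constant terms.
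What remains is a linear relation among the $\beta_v$, which is non-trivial because $t\geq0$ and $q(1)\geq0$ are independent.
We choose the $\beta_v$ outside finitely many hyperplanes to exclude this.

Now Lemma~\ref{lem:stable} applies.
We move $s_2,\dots,s_{k-1}$ to small increasing positive values, which gives an actual polytope $K$ and sites with $\bis(S)\cong\interior N$.
Since the owners are unique, perturbing these sites only perturbs the coefficients of \eqref{eq:system}.
So the bisector is stable.
\end{proof}

\section{Classification of generic tropical bisectors}
\label{sec:tropical}

A compact PL manifold $N$ is \emph{stably parallelizable} if $N\times[0,1]^c$ has a PL embedding in $\R^{\dim N+c}$ for some $c$.
All compact smooth manifolds with stably trivial tangent bundle qualify.
Examples are compact Lie groups and compact orientable manifolds of dimension at most three.

\begin{theorem}\label{thm:tropical}
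A non-empty space is homeomorphic to the tropical bisector of a generic set of sites in some $\torus{d+1}$ if and only if it is homeomorphic to the interior of a compact stably parallelizable PL manifold.
In that case the bisector can be chosen stable.
\end{theorem}

\subsection{Scarf complexes}

The functions $\ell_v$ from the previous proof are not available for the tropical norm, and orthants will take their place.
Let $(p_v)_{v\in V}$ be finitely many points in $\R^n$, no two of which agree in any coordinate.
Put $g_v(\xi)=\min_i(\xi_i-p_{vi})$.
For $\emptyset\neq\sigma\subseteq V$ let $p_\sigma$ be the coordinatewise maximum of the $p_v$ with $v\in\sigma$, and let
\[
  Z_\sigma \ = \ \{\xi\in\R^n\mid g_v(\xi)\leq0 \text{ for } v\in V,\ g_v(\xi)=0 \text{ for } v\in\sigma\} \enspace.
\]
This is non-empty if and only if no $p_v$ is \emph{below} $p_\sigma$, meaning strictly smaller in all coordinates.
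These sets $\sigma$ form the \emph{Scarf complex} \cite{Scarf,BPS}, which does not change under small perturbations of the points.
For a face $\sigma$ we have
\begin{equation}\label{eq:scarf}
  p_v\leq p_\sigma \quad\iff\quad v\in\sigma \enspace,
\end{equation}
since on the left equality must hold in some coordinate.
The next lemma is close to known facts about orthogonal surfaces, see \cite{BPS,FK}, and we prove it in the form needed here.

\begin{lemma}\label{lem:scarf}
Each stellar triangulation $T$ of an $(n-1)$-simplex is the Scarf complex of points in $(-1,2)^n$ with the following property, which persists under small perturbations.
If $\sigma\in T$ contains an interior vertex, then $Z_\sigma$ is a closed ball with boundary $\bigcup_{\rho\supsetneq\sigma}Z_\rho$.
\end{lemma}

\begin{proof}
For the simplex itself take $p_1,\dots,p_n$ close to the unit vectors.
To subdivide a face $\sigma$, add the point $p=p_\sigma-\eta\ones$, with $\eta>0$ smaller than all differences between corresponding coordinates of old points.
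By \eqref{eq:scarf}, for an old face $\rho$ the point $p$ is below $p_\rho$ if and only if $\sigma\subseteq\rho$.
An old point is below $\max(p_\rho,p)$ if and only if it is below $p_{\rho\cup\sigma}$.
So the old faces containing $\sigma$ disappear.
The new vertex is joined to those $\rho\not\supseteq\sigma$ for which $\rho\cup\sigma$ was a face.
This is the stellar subdivision.
With small choices of $\eta$, each $p_v$ differs by less than $1/3$ in each coordinate from the indicator vector of the smallest face of the simplex containing $v$.

Now let $\sigma$ contain an interior vertex, and let $\xi\in Z_\sigma$.
As $\xi\geq p_\sigma$, all its coordinates exceed $2/3$.
So $g_i(\xi)\leq0$ forces $\xi_i\leq p_{ii}$ for $i\in[n]$, and $Z_\sigma$ is bounded.

The sets $\Pi_v=\{i\mid p_{vi}=p_{\sigma i}\}$, for $v\in\sigma$, partition $[n]$ into non-empty parts.
Write $\xi=p_\sigma+y$.
The equations $g_v(\xi)=0$ for $v\in\sigma$ say that $y$ lies in the cone $C=\prod_{v\in\sigma}\partial\R_{\geq0}^{\Pi_v}$, which a linear map takes homeomorphically onto $\R^{n-|\sigma|}$.
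For $u\notin\sigma$ the vector $p_u-p_\sigma$ has no zero entry and at least one positive entry.
Let $\chi_u(y)$ be the minimum of $y_i/(p_{ui}-p_{\sigma i})$ over the positive entries.
Then $g_u(\xi)$ has the sign of $\chi_u(y)-1$.
The function $\chi=\max_u\chi_u$ is continuous and positively homogeneous on $C$, and $Z_\sigma$ is given by $\chi\leq1$.
By boundedness $\chi$ is positive away from the origin.
Hence $Z_\sigma$ is a ball with boundary $\{\chi=1\}$, and this is the union of the sets $Z_{\sigma\cup\{u\}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tropical}}
\label{sec:proof-tropical}

Necessity follows from Theorem~\ref{thm:generic}, since for $k\leq2$ or $d\leq2$ a non-empty generic bisector is a Euclidean space or a point \cite{CJS}.
For the converse take $T$ from Lemma~\ref{lem:labels}, increasing $c$ if necessary, and the points $p_v\in\R^n$ from Lemma~\ref{lem:scarf}.
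The sets
\[
  Z \ = \ \bigcup_{\sigma\in\cC}Z_\sigma \qquad\text{and}\qquad Z_\infty \ = \ \bigcup_{\sigma\in\cC_\infty}Z_\sigma
\]
are regular cell complexes with face posets opposite to $\cC$ and $\cC_\infty$.
Thus $(Z,Z_\infty)\cong(N,\partial N)$.
We will construct a bisector that consists of $Z$ with an open collar attached along $Z_\infty$.

To save signs we specify the negatives of the sites.
So a vector $b$ owns the arc $(j,l)$ if it maximizes $b_j-b_l$, and the inequality of that arc is $x_j+b_j-x_l-b_l\leq r$.
Let $V$ be the vertex set of $T$ and $J=\{0,1,\dots,n\}$.
The coordinates are indexed by the disjoint union $V\cup J\cup\{\alpha,\beta\}$, and we call the indices in $V\cup J$ \emph{ordinary}.
Let $\pi'$ and $\pi''$ be two numberings of the ordinary indices.
Both list $V$ before $J$, but they are opposite to each other within $V$ and within $J$.
For a large number $L$ we use the following vectors, where all entries not mentioned are zero.
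\begin{itemize}
\item For $v\in V$, the vector $b^v$ has entry $L$ at $v$ and entry $-L-p_{vi}$ at each $i\in[n]$.
\item For each label $\gamma\in\{0,\dots,c,\infty\}$, the vector $b^\gamma$ has entry $L$ at the vertices labeled $\gamma$ and entry $-L$ at $0\in J$. In addition, $b^\infty_\beta=-L^4$.
\item The vectors $b'$ and $b''$ have entries $L^2\pi'(j)$ and $L^2\pi''(j)$ at each ordinary $j$. In addition, $b'_\alpha=L^3$, $b''_\alpha=-L^3$ and $b''_\beta=L^4$.
\end{itemize}
The purpose of $b'$ and $b''$ is to take all unwanted arcs away from the other vectors.
Comparing powers of $L$ gives the following owners, where $v\in V$, $i\in[n]$ and $j$ is ordinary.
\[
\begin{array}{l|l}
  \text{arc} & \text{owner}\\ \hline
  (v,i) & b^v\\
  (v,0) & b^\gamma, \text{ where $\gamma$ is the label of $v$}\\
  \text{other arcs between ordinary indices} & b' \text{ or } b''\\
  (\alpha,j) & b'\\
  (j,\alpha),\ (\beta,j),\ (\beta,\alpha) & b''\\
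  (j,\beta),\ (\alpha,\beta) & b^\infty
\end{array}
\]

We now determine the colorful points $(x,r)$.
Normalize $x_0=0$, and put $\xi=(x_1,\dots,x_n)$ and $w_v=x_v+2L-r$.
The arcs of $b^v$ are all valid, with one of them tight, if and only if $w_v=g_v(\xi)$.
The arc $(v,0)$ reads $w_v\leq0$.
Hence the first two rows, together with tightness for all $b^v$ and for $b^0,\dots,b^c$, say precisely that
\[
  \xi\in Z \qquad\text{and}\qquad x_v=r-2L+g_v(\xi) \quad\text{for } v\in V \enspace.
\]
An arc $(v,0)$ of $b^\infty$ is then tight if and only if $\xi\in Z_\infty$.
Since $Z$ is compact, we have $x_j=O(1)$ on $J$ and $x_v=r+O(L)$ on $V$, uniformly in $\xi$ and $r$.

The arc $(v,\beta)$ gives $x_\beta\geq L^4-O(L)$, and then $(\beta,0)$ gives $r\geq2L^4-O(L^2)$.
So we may restrict attention to $r\geq L^4$.
In that range the arcs of the third row hold strictly.
The condition for $b'$ therefore reads
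\[
  x_\alpha \ = \ r-L^3+\min_{j\in J}\,(x_j+b'_j) \enspace,
\]
because the indices in $V$ do not attain the minimum.
With this value the left-hand sides for the arcs $(j,\alpha)$ are at most $2L^3+O(L^2)$, so these hold strictly, too.
As $x_\alpha+b''_\alpha\geq r-O(L^3)$, the condition for $b''$ becomes
\[
  x_\beta \ = \ r-L^4+\min_{j\in J}\,(x_j+b''_j) \enspace.
\]
In the last row the strongest inequality comes from an index in $V$, because $x_\alpha=r-L^3+O(L^2)$.
So that row amounts to
\[
  r \ \geq \ R(\xi) \ := \ 2L^4+\max_{v\in V}\,\bigl(g_v(\xi)-2L+b^\infty_v\bigr)-\min_{j\in J}\,(x_j+b''_j) \enspace,
\]
which implies $r\geq L^4$.
All arcs are now accounted for, and $x$ is a continuous function of $(\xi,r)$.
The vector $b^\infty$ has a tight arc if and only if $r=R(\xi)$ or $\xi\in Z_\infty$.
By Lemma~\ref{lem:colorful}, the map $x\mapsto(\xi,r-R(\xi))$ is a homeomorphism from the bisector onto
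\[
  (Z\times\{0\})\cup\bigl(Z_\infty\times[0,\infty)\bigr) \ \cong \ \interior N \enspace.
\]

Finally, perturb all entries of all vectors slightly.
The table and the estimates remain valid.
For $v$ with label $\gamma$ we now put $w_v=x_v+b^\gamma_v-b^\gamma_0-r$.
The same computation applies, with $p_{vi}$ replaced by the nearby number $(b^v_v-b^v_i)-(b^\gamma_v-b^\gamma_0)$.
By Lemma~\ref{lem:scarf} the bisector is stable. \qed

\subsection{Few sites}

The construction above spends one site on each vertex of $T$.
If we only prescribe the homotopy type, the number of sites can be bounded in terms of the dimension.

\begin{theorem}\label{thm:few}
Every non-empty compact polyhedron $X\subset\R^m$, with $m\geq 1$, is homotopy equivalent to a tropical bisector of $m+4$ generic sites.
In particular, every finitely presented group is the fundamental group of a tropical bisector of nine generic sites.
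\end{theorem}

\begin{proof}
Let $n=m+1$.
Make $X$ a subcomplex of a stellar triangulation of a simplex, and take the points $p_v$ from Lemma~\ref{lem:scarf}.
For each face $\sigma$ of $X$ put $q_\sigma=p_\sigma+\epsilon\ones$, with $\epsilon>0$ small.
Let $U$ be the union of the orthants $\{\xi\geq p_v\}$ over the vertices of $X$, and let $D$ be the union of the orthants $\{\xi\leq q_\sigma\}$.
By \eqref{eq:scarf} the set $D\cap\{\xi\geq p_\rho\}$ is non-empty exactly if $\rho$ is a face of $X$, and then it is star convex with center $p_\rho$.
The nerve theorem gives $U\cap D\simeq X$.

Let $(c_j)_{j\in I}$ consist of the $p_v$ for the vertices of $X$, and of the $n$ auxiliary points with one entry $3$ and all others $-3$.
Let $(c_l)_{l\in J}$ consist of the $q_\sigma$, and of the $n$ auxiliary points with one entry $-4$ and all others $4$.
We claim that $U\cap D$ is the set of points $\xi$ with
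\begin{equation}\label{eq:hulls}
  \xi=\max_{j\in I}\,(w_j\ones+c_j)=\min_{l\in J}\,(w_l\ones+c_l) \,,\qquad \max_{j\in I}w_j=\min_{l\in J}w_l=0
\end{equation}
for some $w\in\R^{I\cup J}$.
Such a point lies in $[-3,3]^n$, so $w_l=0$ cannot hold at an auxiliary point, and $\xi\in D$.
Then all $\xi_i<3$, so $w_j=0$ cannot hold at an auxiliary point, and $\xi\in U$.
Conversely, let $p_v\leq\xi\leq q_\sigma$.
Give $p_v$ and $q_\sigma$ the weight $0$, give the $i$th auxiliary points the weights $\xi_i-3$ and $\xi_i+4$, and choose the remaining weights so that they do not contribute.

Let $\Omega$ be the set of solutions $w$ of \eqref{eq:hulls}.
Move each $w_j$ linearly up to the largest value, and each $w_l$ down to the smallest value, for which \eqref{eq:hulls} holds with the same $\xi$.
This retracts $\Omega$ by deformation onto a copy of $U\cap D$.

As negatives of sites we take vectors $b^0,\dots,b^n,b',b''$ indexed by $I\cup J\cup\{\alpha\}$.
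Here $b^0=0$, and for $i\in[n]$ the vector $b^i$ has entry $c_{ji}$ at $j\in I\cup J$ and entry $0$ at $\alpha$.
The vectors $b'$ and $b''$ are as in Section~\ref{sec:proof-tropical}, with $I$ in place of $V$ and without $\beta$.
For large $L$ the arcs in $I\times J$ are owned by the $b^i$, and all others by $b'$ or $b''$.
Put $w_j=x_j-r$ on $I$ and $w_l=x_l$ on $J$, and normalize $\min_Jw_l=0$.
The conditions for $b^0,\dots,b^n$ say that $w\in\Omega$.
For fixed $w$ the remaining inequalities have the form
\[
  r\geq R',\quad x_\alpha\leq\varphi'(r) \quad\text{for } b' \,,\qquad r\geq R'',\quad x_\alpha\geq\varphi''(r) \quad\text{for } b'' \enspace,
\]
where $\varphi'$ has slope at least one and $\varphi''$ is non-increasing.
So both colors can be tight only at the smallest feasible $r$, which depends continuously on $w$.
There the colorful values of $x_\alpha$ form one endpoint of the interval $[\varphi''(r),\varphi'(r)]$, or the whole interval.
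Hence the map from the bisector to $\Omega$ is a proper PL surjection with contractible fibers.
Such a map is a homotopy equivalence \cite{Smale}.

All comparisons above are strict.
So the argument applies after a small perturbation of the $n+3=m+4$ sites, translated to keep $b^0=0$.
For the last claim, recall that finite $2$-complexes embed in $\R^5$.
\end{proof}

\section{Tropical bisectors of three and four points}
\label{sec:three}

Let $a_1,a_2,a_3\in\torus{d+1}$ be in weak general position, where $d\geq3$.
The arcs owned by $a_i$ form a transitive digraph $D_i$ on $[d+1]$.
Let $c_i$ be the number of its weakly connected components that contain an arc.

\begin{theorem}\label{thm:three}
The tropical bisector $\bis(a_1,a_2,a_3)$ is homeomorphic to the disjoint union of $c_1c_2c_3$ copies of $\R^{d-2}$.
This number is at most $\lfloor(d+1)/2\rfloor$, and each value from $0$ up to that bound occurs.
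\end{theorem}

\subsection{Sweeping by the radius}

Let $B\subset Q$ be the set of colorful points.
At a point $(x,r)\in B$, let $M_i^+$ and $M_i^-$ be the sets of coordinates where $x-a_i$ is maximal and minimal, respectively.
They are disjoint, and the tight arcs of color $i$ are those in $M_i^+\times M_i^-$.

\begin{lemma}\label{lem:sweep}
Suppose that the three sites are generic and have representatives whose $3(d+1)$ entries are linearly independent over $\mathbb{Q}$.
If $R$ is not the value of $r$ at a vertex of $Q$, then $B\cap\{r\leq R\}$ is a disjoint union of closed $(d-2)$-balls with boundary $B\cap\{r=R\}$.
\end{lemma}

\begin{proof}
The function $r$ is proper on the PL manifold $B$.
By Lemma~\ref{lem:submersion} its sublevel sets change only at critical values $r_0$.
We show that each of these adds a disjoint ball or changes nothing.
Recall that a regular neighborhood of a collapsible polyhedron in a PL manifold is a ball \cite[Chapter~3]{RS}.

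\smallskip
\textbf{Case I:} \emph{$r_0$ is the minimum of $r$ on $Q$.}
It suffices to show that $B_0=B\cap\{r=r_0\}$ is empty or collapsible.
By linear programming duality, the arcs which are tight on the whole optimal face contain a directed cycle.
If $(j,l)$ and $(j',l')$ are tight of the same color, then $(j,l')$ is tight.
So in a shortest such cycle all colors are distinct.
If it has length three, then $B_0$ is the optimal face, which is convex.

Otherwise it has two nodes $p,q$ and, say, the colors $2$ and $3$.
Normalize $x_q=0$.
Then $x_p$ is fixed, and so are the maximum and minimum of $x-a_2$ and of $x-a_3$.
Each other coordinate is confined to the intersection of two intervals of length $r_0$, which are distinct by independence over $\mathbb{Q}$.
After translating $a_1$ to the origin we obtain
\[
  B_0 \ = \ \Bigl\{x\in\prod_j[\alpha_j,\beta_j]\Bigm|\max x-\min x=r_0\Bigr\} \qquad\text{with } \beta_j-\alpha_j<r_0 \enspace.
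\]
Assume that $B_0\neq\emptyset$.
Choose $l$ with $\alpha_l$ minimal and $j$ with $\beta_j$ maximal.
On $B_0$ we have $\alpha_l\leq\min x$ and $\beta_l<\max x$, so $j\neq l$.
If $x_l>\min x$, then $x_l$ can move freely in $[\min x,\beta_l]$ without leaving $B_0$.
Collapsing along these segments takes $B_0$ to its subset where $x_l=\min x$.
In the same way, raising $x_j$ collapses that set to its subset where also $x_j=\max x$.
The result is a convex polytope.

\smallskip
\textbf{Case II:} \emph{$r_0$ is larger than the minimum.}
At a critical point $(x,r_0)$ there are convex combinations $\lambda_i$ of the tight arcs of color $i$ with
\[
  \mu_1\lambda_1+\mu_2\lambda_2+\mu_3\lambda_3=0 \qquad\text{and}\qquad \mu_1+\mu_2+\mu_3=1 \enspace.
\]
The $\mu_i$ are not all non-negative, as $r_0$ is not minimal.
Say $\mu_1<0$.
From $\lambda_i(x-a_i)=r_0$ we get $\sum_i\mu_i\lambda_i(a_j-a_i)=r_0>0$ for each $j$.
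Since $\lambda_i(a_j-a_i)>0$ for $j\neq i$, the cases $j=2,3$ give $\mu_3,\mu_2>0$.

Each $\lambda_i$ has a coefficient vector of $\ell_1$-norm two, and $\mu_2+\mu_3>|\mu_1|$.
So there is cancellation in $\mu_2\lambda_2+\mu_3\lambda_3=|\mu_1|\lambda_1$.
By symmetry we may assume that there is an index $m\in M_2^+\cap M_3^-$.
Then $M_2^-\cap M_3^+$ is empty, because a tight directed cycle would make $r_0$ minimal.
Hence the positive coefficients of $\lambda_3$ and the negative ones of $\lambda_2$ do not cancel.
This yields $p\in M_1^+\cap M_3^+$ and $q\in M_1^-\cap M_2^-$.
The arcs $(p,q)$, $(m,q)$ and $(p,m)$ are tight, of colors $1$, $2$ and $3$.
Their slacks satisfy
\begin{equation}\label{eq:slack}
  r-r_0 \ = \ s_{pm}+s_{mq}-s_{pq}
\end{equation}
identically on $Q$, where $r_0=\lambda_{pq}(a_1)-\lambda_{mq}(a_2)-\lambda_{pm}(a_3)$.
By independence over $\mathbb{Q}$, the value $r_0$ determines the three colored arcs.
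So all critical points at this level lie in the face $G\subset B$ where these arcs are tight.

Normalize $x_q=0$.
On $G$ the coordinates $x_p$ and $x_m$ are fixed, and so are the maximum and minimum of each $x-a_i$.
Each other coordinate $x_j$ ranges over the intersection of three intervals of length $r_0$, whose six endpoints are distinct.
At the upper end of this range $j$ belongs to $M_i^+$ for exactly one $i=i^+(j)$.
At the lower end it belongs to $M_i^-$ for exactly one $i=i^-(j)$.
Apart from that, $j$ belongs to none of the six sets.
Since the intervals have equal length, $i^+(j)\neq i^-(j)$.

Suppose first that no $i^\pm(j)$ equals $1$.
Owners are unique, so $m\notin M_1^\pm$.
Thus $(p,q)$ is the only arc of color $1$ that is tight anywhere on $G$, and $s_{pq}=0$ on a neighborhood of $G$ in $B$.
By \eqref{eq:slack} we have $r\geq r_0$ on that neighborhood, with equality exactly on $G$.
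Passing $r_0$ adds a regular neighborhood of the polytope $G$ as a new component.

Suppose now that $i^+(j)=1$ for some $j$.
Consider $\psi=r-\eta(x_j-x_q)$ for small $\eta>0$.
For each of the finitely many tight sets, the forms \eqref{eq:critical} make up a closed set.
So every critical point of $\psi$ is critical for $r$, and those with value near $r_0$ lie in $G$.
At such a point we would have
\[
  \eta(x_j-x_q)-r \ = \ \sum_i\mu_i(\lambda_i-r)
\]
for some $\mu_i$ and some convex combinations $\lambda_i$ of tight arcs.
The sum of the spaces $W_{a_i}$ is direct, so $(\mu_1,\mu_2,\mu_3)$ is close to its value $(-1,1,1)$ for $\eta=0$.
But $j$ lies only in $M_1^+$, or only in one of $M_2^-$ and $M_3^-$, or in none of the six sets.
In each case the coefficient of $x_j$ on the right is at most zero, a contradiction.

Hence, for small $\delta>0$, the two sets $B\cap\{\psi\leq r_0\pm\delta\}$ are homeomorphic.
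For $\eta$ much smaller than $\delta$ they are combinatorially equivalent to $B\cap\{r\leq r_0\pm\delta\}$, because the hyperplanes $r=r_0\pm\delta$ contain no vertex of $Q$.
So nothing changes at $r_0$.
If $i^-(j)=1$, the same argument works with $\eta<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

If some $c_i$ is zero, the bisector is empty by Lemma~\ref{lem:colorful}.
Otherwise Lemma~\ref{lem:graph} identifies it with $\{\tau>0\}\subset\R^{d-2}$, where $r=1/\tau$.
Let $U$ be a component of this set, and let $C\subset U$ be compact and connected.
Choose $\epsilon>0$ with $\tau>2\epsilon$ on $C$.
Perturb the sites so that Lemma~\ref{lem:sweep} applies, and let $\tau'$ be the perturbed function.
By Lemma~\ref{lem:graph}, for a small perturbation we have
\[
  C \ \subset \ \{\tau'>\epsilon\} \ \subset \ \{\tau'\geq\epsilon\} \ \subset \ \{\tau>0\} \enspace.
\]
After a slight increase of $\epsilon$, the set $\{\tau'\geq\epsilon\}$ is a disjoint union of closed balls.
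So $C$ lies in the interior of a closed ball contained in $U$.
It follows that $U$ is an increasing union of open $(d-2)$-balls.
By Brown's theorem \cite{Brown} such a union is homeomorphic to $\R^{d-2}$.

By \cite[Theorem~4]{CJS}, the number of components of the bisector is the total number of components of the three sectors minus two.
Sectors are open in $\partial K$, so their components are obtained by joining facets along ridges.
Two facets of the tropical ball share a ridge if and only if their arcs have the same head or the same tail.
By transitivity, consecutive arcs $(j,l)$ and $(l,m)$ of $D_i$ are joined through $(j,m)$.
Hence the sector of $a_i$ has $c_i$ components.

Suppose that $D_1$ is not connected, and let $j$ and $l$ lie in different components.
The arcs $(j,l)$ and $(l,j)$ have different owners, so one is in $D_2$ and the other in $D_3$.
The complement of a disconnected graph is connected, and thus $c_2=c_3=1$.
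Therefore at most one $c_i$ exceeds one, and
\[
  c_1+c_2+c_3-2 \ = \ c_1c_2c_3 \ \leq \ \lfloor(d+1)/2\rfloor \enspace.
\]

Finally, let $\pi$ be obtained from $(1,2,\dots,d+1)$ by swapping $c$ disjoint pairs of adjacent entries.
The sites $a_1=0$, $a_2=3\,(1,2,\dots,d+1)$ and $a_3=-\pi$ are in weak general position.
The arcs of $D_1$ are the $c$ inversions of $\pi$.
So $c_1=c$ and $c_2=c_3=1$. \qed

\subsection{Four points}

By Theorem~\ref{thm:three}, tropical bisectors of at most three sites in weak general position have no homology in positive degree.
One more site changes this.

\begin{example}[A sphere]\label{exm:sphere}
Let $d\geq3$, let $v\in\R^d$ have distinct entries, and let $L$ be large.
Consider the sites $(v,0)$, $(-v,0)$, $(0,L)$ and $(0,-L)$ in $\torus{d+1}$.
The first two own all arcs within $[d]$.
The third owns the arcs $(j,d+1)$, and the fourth owns the arcs $(d+1,j)$.
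By Lemma~\ref{lem:colorful}, a point $(x,x_{d+1})$ lies on the bisector if and only if $x\in\bis(v,-v)$ and
\[
  \max x-x_{d+1}+L \ = \ \norm{x-v} \ = \ x_{d+1}+L-\min x \enspace.
\]
So the bisector is homeomorphic to the level set at $2L$ of $f(x)=2\norm{x-v}-\norm{x}$ on $\bis(v,-v)\subset\torus{d}$.

The forms owned by $v$ decrease in the direction of $v$, and those owned by $-v$ increase.
Hence the projection along $v$ identifies $\bis(v,-v)$ with $\R^{d-2}$.
There $f$ is a PL function that tends to infinity.
It increases strictly along rays from the origin wherever it exceeds the constant terms of all its pieces.
For large $L$ the bisector is thus a sphere of dimension $d-3$.
The same argument applies to nearby sites, so this bisector is stable.
For $d=4$ it is a circle.
\end{example}

Theorem~\ref{thm:tropical} lets the number of sites grow, and we do not know the counterpart of Theorem~\ref{thm:three} for any larger fixed number.

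\begin{question}
For fixed $k\geq4$, which manifolds are tropical bisectors of $k$ generic sites?
What is the smallest $k$ for which all finitely presented groups occur as fundamental groups?
By Theorems~\ref{thm:few} and~\ref{thm:three} it lies between four and nine.
\end{question}

\end{document}
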